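\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{The converse of the six-vertex theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The affine curvature of an oval has at least six critical points. We determine which functions on the circle are, up to reparametrization, the affine curvature of a closed convex curve. A continuous function $k$ occurs if and only if it is a positive constant, or $k-c$ changes sign at least six times for some constant $c>0$. In particular, three maxima and three minima are not enough. For the projective cubic form of an oval we show that six sign changes are the only restriction. The main tool is the hyperbolic affine sphere over the curve. Ovals correspond exactly to holomorphic cubic differentials which are smooth on the closed disc, and the real part of such a differential restricts on the circle to the cubic form of the oval. This correspondence also yields a list of all projectively self-dual ovals.
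\end{abstract}

\section{Introduction}

The subject of this paper is the converse of Mukhopadhyaya's six-vertex theorem \cite{Muk}, in the sense in which the theorems of Gluck \cite{Gluck} and Dahlberg \cite{Dahlberg} are the converse of the four-vertex theorem. We find all functions on the circle which become the affine curvature of a convex curve after a change of parameter. A non-constant function has this property exactly when its graph crosses one horizontal line of positive height at least six times. We also solve the projective version of the problem.

The method comes from Hildebrand's classification of self-associated cones \cite{Hil}. For affine spheres with a continuous symmetry he divides the moving frame by an explicit diverging matrix. In the limit he obtains a third-order ordinary differential equation (ODE) for the boundary of the cone, one coefficient of which is the boundary value of the cubic differential. We show that the symmetry is not needed for this, and we use the ODE in the opposite direction. We prescribe that coefficient, and the affine sphere then supplies the other one in such a way that the solution curve is closed and convex.

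\subsection{Background}

Put $S^1=\mathbb R/2\pi\mathbb Z$. We say that a function on a circle \emph{changes sign at least six times} if it takes non-zero values of alternating signs at six cyclically ordered points.

By a \emph{convex curve} we mean a simple closed plane curve which has a $C^3$ parametrization $\gamma:\mathbb R/L\mathbb Z\to\mathbb R^2$ with $\det(\gamma',\gamma'')=1$. This parameter is the affine arc length $s$, and $\gamma'''=-k\gamma'$ for a continuous function $k$, the \emph{affine curvature}. The curve is an \emph{oval} if $\gamma$ is smooth, that is, of class $C^\infty$. In any positively oriented parameter on an oval one has \cite{Blaschke}
\begin{equation}\label{curv}
k=D^{-5/3}\det(\gamma'',\gamma''')-\tfrac12\bigl(D^{-2/3}\bigr)'',\qquad D=\det(\gamma',\gamma'').
\end{equation}

An oval with an arbitrary smooth parameter $x$ has a lift $\Gamma$ to $\mathbb R^3$ with $\det(\Gamma,\Gamma',\Gamma'')=1$. The lift solves an equation
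\begin{equation}\label{ode}
\Gamma'''+2\alpha\Gamma'+(\alpha'+\beta)\Gamma=0 .
\end{equation}
The cubic differential $B=\beta\,dx^3$ does not depend on the parameter and is projectively invariant \cite{OT}. We call it the \emph{cubic form} of the oval. In affine arc length $B=-\frac12k'\,ds^3$. The six-vertex theorem says that $B$ has at least six zeros. Its converse has two versions.

\medskip

1. Which continuous functions on $S^1$ are, up to a diffeomorphism, the affine curvature of a convex curve?

2. Which smooth cubic differentials on $S^1$ are the cubic form of a parametrized oval?

\medskip

For the Euclidean curvature the answer is known: every continuous function with two local maxima and two local minima occurs. This is due to Gluck \cite{Gluck} for positive functions and to Dahlberg \cite{Dahlberg} in general. Ghomi \cite{Ghomi} treated curves in Riemannian surfaces. Tabachnikov \cite{Tab} proved converses of the Sturm--Hurwitz theorem and of Ghys' theorem on the Schwarzian derivative, and called for converses of the other theorems of this family. His result on Chebyshev systems covers the linearization of the first question at a circle. To our knowledge neither question has been answered.

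The known necessary conditions concern the critical points of $k$. The strongest one we are aware of provides three inscribed and three circumscribed osculating conics, see \cite{TU}. It does not say that the two kinds of contact points alternate along the curve. The condition we obtain is such an alternation statement for the values of $k$.

\medskip

We now recall what we need about affine spheres. A general reference is \cite{Loftin}.

\begin{fact}[\cite{CY77,CY86,BH13}]\label{fact:w}
On a bounded convex domain $\Omega\subset\mathbb R^2$ there is a unique positive concave function $w\in C^\infty(\Omega)\cap C(\overline\Omega)$ with $\det D^2w=w^{-4}$ and $w|_{\partial\Omega}=0$. The map $f(p)=(1,p)/w(p)$ is a hyperbolic affine sphere, and its metric $h=-D^2w/w$ is complete. The function $w$ increases with $\Omega$. If $\Omega_j\to\Omega$ in the Hausdorff distance, then $w_j\to w$ with all derivatives on compact subsets of $\Omega$.
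\end{fact}

Let $z=x+iy$ be an isothermal coordinate, $h=e^u|dz|^2$, oriented such that $\det(f,f_x,f_y)>0$. Then
\begin{equation}\label{structure}
f_{zz}=u_zf_z-Ue^{-u}f_{\bar z},\qquad f_{z\bar z}=\tfrac12e^uf,\qquad \det(f,f_x,f_y)=e^u,
\end{equation}
where $U\,dz^3$ is a holomorphic cubic differential. It vanishes identically if and only if $\partial\Omega$ is an ellipse. The integrability condition of \eqref{structure} is Wang's equation \cite{Wang}
\begin{equation}\label{wang}
\Delta u=2e^u-4|U|^2e^{-2u}.
\end{equation}

\begin{fact}[\cite{CY86,BH14,Li}, see also \cite{Hil,Loftin}]\label{fact:U}
For every holomorphic cubic differential on the unit disc $\mathbb D$, equation \eqref{wang} has exactly one solution with complete metric. After a unimodular linear map, the corresponding solution $f$ of \eqref{structure} is a parametrization of the affine sphere over a bounded convex domain. Two differentials give projectively equivalent domains if and only if a conformal or anticonformal automorphism of $\mathbb D$ matches their real parts. Changing the sign of the differential replaces the domain by its projective dual.
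\end{fact}

The last fact is the two-dimensional case of the boundary regularity theorem of Jian, X.-J.~Wang and Zhao.

\begin{fact}[\cite{JWZ}]\label{fact:graph}
If $\partial\Omega$ is an oval, then the graph of $w$ over $\overline\Omega$ is a smooth surface with boundary in $\mathbb R^3$.
\end{fact}

Expansions of $h$ at a smooth boundary have been studied by Marugame \cite{Mar}. For minimal surfaces in hyperbolic space, a relation between the Hopf differential and the Schwarzian derivative of the boundary curve, analogous to Lemma \ref{lem:frame} below, is used in \cite{Kru}.

\subsection{Outline}

In Section \ref{sec:wang} we consider differentials which are smooth on the closed disc and expand the solution of \eqref{wang} at the boundary.

\medskip

In Section \ref{sec:frame} we follow the moving frame up to the boundary. As in \cite{Hil}, we use an osculation map in the sense of Dumas and Wolf \cite{DW}. The boundary turns out to be an oval which solves \eqref{ode} with $\beta=\re U$. In Section \ref{sec:oval} we show that every oval is obtained in this way.

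\medskip

In Section \ref{sec:level} we prove the necessary condition in the first question. We extend the affine curvature to a function on $\Omega$ whose gradient is governed by $U$. This function has no local extrema, and it has a degenerate saddle at the maximum point of $w$.

\medskip

In Section \ref{sec:construct} we construct the curves. For the first question we adapt Gluck's perturbation argument. This is not possible for the second question, because the integral of $|\beta|^{1/3}dx$ does not depend on the parameter and cannot be made small. There we use Section \ref{sec:frame}.

\medskip

Section \ref{sec:results} contains the final statements. Theorems \ref{thm:affine} and \ref{thm:proj} answer the two questions, Theorem \ref{thm:param} parametrizes the ovals, and Corollary \ref{cor:dual} lists the self-dual ones. Some further questions are posed in Section \ref{sec:open}.

\section{Wang's equation on the closed disc}\label{sec:wang}

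Here we fix the class of differentials we work with and find the boundary behaviour of their metrics.

Denote the coordinate on $\mathbb D$ by $\zeta$. Let $\mathcal Q$ be the space of differentials $Q(\zeta)\,d\zeta^3$ which are holomorphic in $\mathbb D$ and smooth on $\overline{\mathbb D}$. Near the boundary we use the coordinate $z=x+iy$ given by $\zeta=e^{iz}$, where $x\in S^1$ and $y\ge0$. In this coordinate the differential equals $U\,dz^3$ with $U=-i\zeta^3Q$. Put
\[
m(x)=(1,\cos x,\sin x,\cos2x,\sin2x)\in\mathbb R^5,
\]
and let $\mathcal B$ be the space of smooth real differentials $\beta\,dx^3$ on $S^1$ with $\int\beta m\,dx=0$.

\begin{lemma}\label{lem:fourier}
Restriction of the real part to the boundary, $Q\,d\zeta^3\mapsto\re U(x)\,dx^3$, is a bijection from $\mathcal Q$ to $\mathcal B$.
\end{lemma}

\begin{proof}
The functions $U$ in question are the series $\sum_{j\ge3}c_je^{ijz}$ with rapidly decreasing coefficients. If $\beta=\sum_{|j|\ge3}\beta_je^{ijx}$ is real, then $\re U=\beta$ holds on $y=0$ exactly for $c_j=2\beta_j$.
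\end{proof}

\begin{lemma}\label{lem:u}
For a differential in $\mathcal Q$, the complete solution of \eqref{wang} in the coordinate $z$ has the form $u=-2\log y+y^2\lambda$, where $\lambda$ is smooth up to $y=0$.
\end{lemma}

\begin{proof}
Put $\rho=1-|\zeta|^2$ and write $h=4\rho^{-2}e^v|d\zeta|^2$. In the coordinate $\zeta$, equation \eqref{wang} becomes
\[
\Delta v=8\rho^{-2}(e^v-1)-\tfrac14\rho^4|Q|^2e^{-2v}.
\]
The zero function is a subsolution. Let $A=\frac1{64}\sup|Q|^2$. Then
\[
\Delta(A\rho^2)=8A-16A\rho\le8A-\tfrac14\rho^4|Q|^2,
\]
so $A\rho^2$ is a supersolution. The method of sub- and supersolutions gives a solution with $0\le v\le A\rho^2$. Its metric is complete, hence it is the solution of Fact \ref{fact:U}.

In the coordinate $z$ we have $u=-2\log\sinh y+v$ and $\rho\le2y$. Therefore $\lambda=y^{-2}(u+2\log y)$ is bounded near $y=0$. Substitution into \eqref{wang} gives
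\[
\lambda_{xx}+\lambda_{yy}+\frac4y\lambda_y=2y^{-4}\bigl(e^{y^2\lambda}-1-y^2\lambda\bigr)-4y^2|U|^2e^{-2y^2\lambda}.
\]
The right-hand side is a smooth function of $(x,y,\lambda)$ up to $y=0$. The claim follows from Lemma \ref{lem:singular} in the Appendix.
\end{proof}

This expansion takes the place of the pole expansion of the Painlev\'e transcendent which is available in the symmetric situation of \cite{Hil}.

\section{The moving frame at the boundary}\label{sec:frame}

We now derive the boundary ODE for an arbitrary differential in $\mathcal Q$. Let $f=(1,p)/w(p)$ be its affine sphere, where $p:\mathbb D\to\Omega$ is a diffeomorphism. The frame $(f,f_x,f_y)$ diverges as $y\to0$. We remove the divergence by passing to the matrix with columns
\begin{equation}\label{G}
G=(G_1,G_2,G_3)=\bigl(yf,\ yf_x,\ f_y+y^{-1}f\bigr).
\end{equation}

\begin{lemma}\label{lem:frame}
The matrix $G$ is smooth up to $y=0$. Put $\Gamma(x)=G_1(x,0)$ and $\alpha(x)=-\frac32\lambda(x,0)$. Then
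\begin{equation}\label{G0}
G(x,0)=\bigl(\Gamma,\ \Gamma',\ \Gamma''+\tfrac43\alpha\Gamma\bigr),\qquad\det(\Gamma,\Gamma',\Gamma'')=1,
\end{equation}
and $\Gamma$ is a $2\pi$-periodic solution of \eqref{ode} with $\beta(x)=\re U(x)$.
\end{lemma}

\begin{proof}
Write $U=U_1+iU_2$ and $E=e^{y^2\lambda}$. By Lemma \ref{lem:u} the functions
\[
q_\pm=\frac{\lambda_x}2\pm\frac{U_1}E,\qquad r_\pm=\lambda+\frac{y\lambda_y}2\pm\frac{yU_2}E,\qquad n=\frac{E-1}{y^2}
\]
are smooth up to $y=0$. They satisfy
\[
\tfrac12u_x\pm e^{-u}U_1=y^2q_\pm,\qquad\tfrac12u_y\pm e^{-u}U_2=-y^{-1}+yr_\pm,\qquad e^u=y^{-2}+n.
\]
Separating real and imaginary parts in \eqref{structure} we get
\begin{align*}
f_{xx}&=y^2q_-f_x+(y^{-1}-yr_-)f_y+(y^{-2}+n)f,\\
f_{xy}&=(-y^{-1}+yr_+)f_x+y^2q_+f_y,\\
f_{yy}&=-y^2q_-f_x+(-y^{-1}+yr_-)f_y+(y^{-2}+n)f.
\end{align*}
We insert $f=G_1/y$, $f_x=G_2/y$, $f_y=G_3-G_1/y^2$ and obtain
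\begin{align*}
G_x&=G\begin{pmatrix}0&n+r_-&-q_+\\1&y^2q_-&r_+\\0&1-y^2r_-&y^2q_+\end{pmatrix},\\
G_y&=G\begin{pmatrix}0&-yq_+&(n-r_-)/y\\0&yr_+&-yq_-\\y&y^3q_+&yr_-\end{pmatrix}.
\end{align*}
On $y=0$ the functions $n$ and $r_\pm$ all equal $a(x)=\lambda(x,0)$. Hence both coefficient matrices are smooth up to $y=0$. The second equation is a linear ODE in $y$ with parameter $x$, so $G$ is smooth up to $y=0$ as well. It is periodic in $x$ because $f$ is defined on the disc, and $\det G=y^2e^u=E$.

On $y=0$ the first equation reads
\[
G_1'=G_2,\qquad G_2'=2aG_1+G_3,\qquad G_3'=-(\tfrac12a'+U_1)G_1+aG_2 .
\]
This gives \eqref{G0} and $\Gamma'''=3a\Gamma'+(\frac32a'-U_1)\Gamma$, which is \eqref{ode}.
\end{proof}

\begin{lemma}\label{lem:oval}
The map $p$ extends to a homeomorphism $\overline{\mathbb D}\to\overline\Omega$. Its boundary values are a smooth regular parametrization of $\partial\Omega$, and $\partial\Omega$ is an oval with cubic form $\re U(x)\,dx^3$.
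\end{lemma}

\begin{proof}
The vector $\Gamma(x)$ is non-zero and lies in the closed cone over $\overline\Omega$. Hence its first coordinate $\eta(x)$ is positive, and $\Gamma=\eta\cdot(1,\gamma)$. Since $G_1=y(1,p)/w(p)$, the map $p$ extends continuously by $\gamma$, and $w(p)\to0$ as $y\to0$. Thus $\gamma$ maps $S^1$ to $\partial\Omega$.

By \eqref{G0} we have $\eta^3\det(\gamma',\gamma'')=1$. So $\gamma$ is an immersion with non-vanishing curvature, and in particular a covering of the Jordan curve $\partial\Omega$. In $\overline\Omega\setminus\{p(0)\}$ it is homotopic to the image under $p$ of a small circle around $0$. Therefore its degree is $\pm1$ and it is injective. The cubic form is given by Lemma \ref{lem:frame}.
\end{proof}

Together with Lemma \ref{lem:fourier}, this shows that every element of $\mathcal B$ is the cubic form of a parametrized oval. Next we check that no oval is missed.

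\section{The cubic differential of an oval}\label{sec:oval}

In this section we translate Fact \ref{fact:graph} into isothermal coordinates.

\begin{lemma}\label{lem:converse}
If $\partial\Omega$ is an oval, then the affine sphere over $\Omega$ has a conformal parametrization by $\mathbb D$ whose cubic differential belongs to $\mathcal Q$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the graph of $w$ over $\overline\Omega$. At every point $\partial\Omega$ is touched by an inscribed and by a circumscribed disc, with radii that do not depend on the point. On a disc the function of Fact \ref{fact:w} is the square root of a quadratic polynomial. By monotonicity, $w^2$ is comparable to the distance to $\partial\Omega$.

It follows that $\Sigma$ has vertical tangent planes along its boundary. Near a boundary point it can therefore be written, in suitable Euclidean coordinates, as $p_2=\psi(p_1,t)$, where $t=w\ge0$ and $\psi$ is smooth. The difference $\psi(p_1,t)-\psi(p_1,0)$ is comparable to $t^2$. Hence $\psi_t=0$ and $\psi_{tt}>0$ on $t=0$. There we also have $\psi_{p_1t}=0$, and $\psi_{p_1p_1}>0$ because $\partial\Omega$ is an oval.

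Differentiating the identity $w(p_1,\psi(p_1,t))=t$ twice, we find that the form $-D^2w$ equals $\Hess\psi/\psi_t$ in the coordinates $(p_1,t)$. So
\[
w^2h=\frac t{\psi_t}\Hess\psi
\]
is a smooth Riemannian metric on $\Sigma$ up to the boundary. By uniformization for compact surfaces with smooth boundary there is a conformal diffeomorphism $\overline{\mathbb D}\to\Sigma$. We orient it as required in \eqref{structure}.

In the coordinate $z$, the map $F=wf=(1,p)$ and the positive function $w/y$ are then smooth up to $y=0$. By \eqref{structure},
\[
\tfrac i2U=\det(f_{zz},f_z,f)=w^{-3}\det(F_{zz},F_z,F).
\]
Thus $y^3U$ is smooth up to $y=0$. Suppose that $S=y^jU$ is smooth up to $y=0$ for some $j\ge1$. Since $U$ is holomorphic, $yS_{\bar z}=\frac{ij}2S$. Hence $S$ vanishes on $y=0$, and $y^{j-1}U$ is smooth too. After three steps we conclude that $U$ is smooth up to $y=0$.
\end{proof}

The results of Section \ref{sec:frame} therefore apply to the affine sphere over every oval.

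\section{Level crossings of the affine curvature}\label{sec:level}

This section proves that the affine curvature of a convex curve other than an ellipse crosses a certain positive level six times. We first extend the curvature to the interior, and then count the regions in which the extension lies above and below that level.

\subsection{An extension of the affine curvature}

Let $\Omega$ be a bounded convex domain, and let $g=1/w$ be the first coordinate of $f$. Define
\[
P=g^2-|\nabla g|_h^2=g^2-4e^{-u}g_zg_{\bar z}.
\]
This function depends only on the 2-jet of $w$. As $w$ is strictly concave, its only critical point is its maximum point $p_0$. We put
\[
c_\Omega=P(p_0)=(\max w)^{-2}>0 .
\]

\begin{lemma}\label{lem:P}
If $\partial\Omega$ is an ellipse, then $P$ is constant. Otherwise $P$ has no local extremum in $\Omega$, and there are six cyclically ordered arcs $I_1,\dots,I_6\subset\Omega$, starting at $p_0$ and otherwise disjoint, such that $(-1)^j(P-c_\Omega)>0$ on $I_j\setminus\{p_0\}$.
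\end{lemma}

\begin{proof}
The function $g$ satisfies the two linear equations in \eqref{structure}. Hence
\begin{equation}\label{Pz}
P_z=2gg_z-4e^{-u}\bigl((g_{zz}-u_zg_z)g_{\bar z}+g_zg_{z\bar z}\bigr)=4e^{-2u}U\,g_{\bar z}^2 .
\end{equation}
This settles the case $U\equiv0$. Assume $U\not\equiv0$.

Let $z_0$ be the coordinate of $p_0$. At $z_0$ we have $g_{zz}=0$ and $g_{z\bar z}>0$ by \eqref{structure}. So $g_{\bar z}$ equals a positive multiple of $z-z_0$, up to terms of second order. By \eqref{Pz}, at every point $z_1$ there are $b\ne0$ and $N\ge1$ such that $P_z=b(z-z_1)^{N-1}+O(|z-z_1|^N)$, and $N\ge3$ if $z_1=z_0$. Integration along rays gives
\[
P(z)-P(z_1)=\tfrac2N\re\bigl(b(z-z_1)^N\bigr)+O(|z-z_1|^{N+1}).
\]
Hence $z_1$ is not a local extremum. At $z_0$ the leading term attains alternating extreme values on $2N\ge6$ rays. Short initial segments of six consecutive rays are the required arcs.
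\end{proof}

\begin{lemma}\label{lem:Pk}
If $\partial\Omega$ is an oval, then $P$ extends continuously to $\overline\Omega$, and its boundary values are the affine curvature.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:converse} and the notation of Section \ref{sec:frame}. Let $g_j$ be the first coordinate of $G_j$. Then $g=g_1/y$, $g_x=g_2/y$, $g_y=g_3-g_1/y^2$ and $e^{-u}=y^2/E$. Therefore
\[
P=E^{-1}\bigl(ng_1^2-g_2^2+2g_1g_3-y^2g_3^2\bigr).
\]
This is smooth up to $y=0$, so $P$ is continuous on $\overline\Omega$ by Lemma \ref{lem:oval}. By \eqref{G0} its boundary value is
\begin{equation}\label{Pbd}
2\eta\eta''-\eta'^2+2\alpha\eta^2 .
\end{equation}

To compare this with $k$, recall that $\Gamma=\eta\cdot(1,\gamma)$ and $\eta=D^{-1/3}$. Put $d=\det(\gamma'',\gamma''')$, so that $D\gamma'''=D'\gamma''-d\gamma'$. Then
\[
\Gamma'''=\eta'''\cdot(1,\gamma)+(3\eta''-\eta d/D)\cdot(0,\gamma').
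\]
The coefficient of $(0,\gamma')$ in \eqref{ode} must vanish, which gives $D^{-5/3}d=2\alpha\eta^2+3\eta\eta''$. Inserting this into \eqref{curv} we obtain \eqref{Pbd}.
\end{proof}

\subsection{Counting the crossings}

In order to cover curves whose affine curvature is merely continuous, we approximate them by ovals.

\begin{lemma}\label{lem:smooth}
Every convex curve $\gamma$ is a $C^3$ limit of ovals $\gamma_\varepsilon$ whose affine curvatures $k_\varepsilon$ converge uniformly to $k$.
\end{lemma}

\begin{proof}
Let $\gamma$ be parametrized by affine arc length, and let $\gamma_\varepsilon=\gamma*\chi_\varepsilon$ for a standard even mollifier supported in $[-\varepsilon,\varepsilon]$. Then $\gamma_\varepsilon\to\gamma$ in $C^3$, so $\gamma_\varepsilon$ is an oval for small $\varepsilon$. Moreover $D_\varepsilon\to1$, $D_\varepsilon'\to0$ and $\det(\gamma_\varepsilon'',\gamma_\varepsilon''')\to k$ uniformly. By \eqref{curv} it remains to show that
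\[
D_\varepsilon''=\det(\gamma_\varepsilon'',\gamma_\varepsilon''')+\det(\gamma_\varepsilon',\gamma_\varepsilon'''')
\]
tends to zero uniformly. We have $\gamma_\varepsilon''''=-(k\gamma')*\chi_\varepsilon'$, and $\det(\gamma_\varepsilon'(s),\gamma'(s-t))=-t+O(\varepsilon^2)$ for $|t|\le\varepsilon$. Hence the second term equals
\[
\int k(s-t)\,t\chi_\varepsilon'(t)\,dt+O(\varepsilon).
\]
It tends uniformly to $-k$, since $t\chi_\varepsilon'$ has integral $-1$ and bounded $L^1$ norm.
\end{proof}

\begin{prop}\label{prop:level}
Let a convex curve which is not an ellipse bound the domain $\Omega$. Then $k-c_\Omega$ changes sign at least six times.
\end{prop}

\begin{proof}
Write $c=c_\Omega$. Let $p_j$ be the other endpoint of the arc $I_j$ from Lemma \ref{lem:P}. Choose $\delta>0$ such that $(-1)^j(P(p_j)-c)\ge4\delta$ for all $j$. By Lemma \ref{lem:smooth} and Fact \ref{fact:w} there is an oval $\gamma_\varepsilon$, bounding a domain $\Omega_\varepsilon$ which contains the arcs, such that $|k_\varepsilon-k|<\delta$ and such that $|P_\varepsilon-P|<\delta$ on the arcs. Put $H_j=(-1)^j(P_\varepsilon-c)$. Then
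\[
H_j>-\delta\ \text{ on }I_j,\qquad H_j(p_j)>3\delta,\qquad|H_j(p_0)|<\delta .
\]
In particular $P_\varepsilon$ is not constant. By Lemmas \ref{lem:P} and \ref{lem:Pk} it is continuous on $\overline\Omega_\varepsilon$ and has no local extremum in $\Omega_\varepsilon$.

Let $W_j$ be the component of $\{H_j>2\delta\}\subset\overline\Omega_\varepsilon$ which contains $p_j$. It meets $\partial\Omega_\varepsilon$, since otherwise $H_j$ would have an interior maximum. We claim that $W_j$ does not meet $I_l\cup W_l$ for $l\ne j$. If $l-j$ is odd, this holds because $H_j<\delta$ on $I_l\cup W_l$.

Let $l-j$ be even and suppose that the claim fails. If $W_j$ meets $W_l$, the two sets coincide, so in any case $W_j$ meets $I_l$. Take an arc in $W_j$ from $I_j$ to $I_l$ which meets these two arcs only at its ends. Together with initial pieces of $I_j$ and $I_l$ it forms a Jordan curve $J$ on which $H_j>-\delta$. Near $p_0$, each side of $J$ contains one of the arcs of the other parity. These arcs meet $J$ only at $p_0$. So one of them has its endpoint inside $J$, and there $H_j<-3\delta$. Then $H_j$ has a local minimum inside $J$, a contradiction.

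Consequently the sets $I_j\cup W_j$ contain six arcs from $p_0$ to $\partial\Omega_\varepsilon$ which start along the $I_j$ and have only $p_0$ in common. Their endpoints are cyclically ordered in the same way as the $I_j$. At the $j$-th endpoint $(-1)^j(k_\varepsilon-c)>2\delta$ by Lemma \ref{lem:Pk}. At the same parameter value we then have $(-1)^j(k-c)>\delta$.
\end{proof}

This is the necessary condition in the first question. It remains to produce curves with prescribed invariants.

\section{Constructing the curves}\label{sec:construct}

In both questions we have to find a diffeomorphism of the circle which satisfies five equations. As in \cite{Gluck,Tab}, we approximate a simple model and apply degree theory in the following form. If a $C^1$ map $\Lambda$ between open subsets of $\mathbb R^5$ has a non-degenerate zero, then on each sufficiently small closed ball around this zero every continuous map which is uniformly close enough to $\Lambda$ vanishes somewhere.

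Put $x_j=j\pi/3$. We have $\sum_{j=1}^6(-1)^jm(x_j)=0$. The vectors $m(x_1),\dots,m(x_5)$ are linearly independent, because a non-zero trigonometric polynomial of degree at most two has at most four zeros.

\begin{lemma}\label{lem:affine}
Let $k:S^1\to\mathbb R$ be continuous, and let $k-1$ change sign at least six times. Then there is a smooth orientation-preserving diffeomorphism $\varphi$ of $S^1$ such that $k\circ\varphi$ is the affine curvature of a convex curve, as a function of affine arc length.
\end{lemma}

\begin{proof}
For a bounded measurable function $\kappa$ on $[0,2\pi]$, let $\gamma$ solve $\gamma'''=-\kappa\gamma'$ with the same initial values as $\gamma_0(s)=(\cos s,\sin s)^T$. Put
\[
\Phi_\kappa=\begin{pmatrix}1&0&0\\\gamma&\gamma'&\gamma''\end{pmatrix},\qquad\Psi=\Phi_\kappa\Phi_1^{-1},\qquad M(\kappa)=\Psi(2\pi).
\]
These matrices lie in the five-dimensional group of area-preserving affine maps. We have $M(\kappa)=I$ if and only if $\Phi_\kappa(2\pi)=\Phi_\kappa(0)$. Differentiation gives
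\[
\Psi'=(\kappa-1)\Psi Y,\qquad Y=\begin{pmatrix}0&0\\-\gamma_0'&\gamma_0'\gamma_0^T\end{pmatrix},
\]
where
\[
\gamma_0'\gamma_0^T=\frac12\begin{pmatrix}-\sin2s&\cos2s-1\\\cos2s+1&\sin2s\end{pmatrix}.
\]
In a suitable basis of the Lie algebra, $Y(s)$ has the coordinates $m(s)$. So for $\kappa$ close to $1$ in $L^1$,
\begin{equation}\label{mono}
\log M(\kappa)=\int_0^{2\pi}(\kappa-1)m\,ds+O\bigl(\|\kappa-1\|_1^2\bigr).
\end{equation}

Let $\tau=(\tau_1,\dots,\tau_5)$ be close to $\tau^0=(x_1,\dots,x_5)$, and put $\tau_0=0$, $\tau_6=2\pi$. Let $\sigma_\tau$ equal $(-1)^j$ on $(\tau_{j-1},\tau_j)$, and define $\Lambda(\tau)=\int\sigma_\tau m\,ds$. The function $\sigma_{\tau^0}$ changes its sign under translation by $\pi/3$, so $\Lambda(\tau^0)=0$. This zero is non-degenerate, because $\partial\Lambda/\partial\tau_j=2(-1)^jm(\tau_j)$.

Fix a small closed ball around $\tau^0$. For $\tau$ in this ball choose smooth diffeomorphisms $\theta_\tau$ of $S^1$, continuous in $\tau$, with $\theta_\tau(\tau_j)=x_j$ for $0\le j\le6$ and $\theta_\tau'\ge\frac12$. Then $\sigma_\tau=\sigma_{\tau^0}\circ\theta_\tau$.

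For small $\varepsilon>0$ the intermediate value theorem gives cyclically ordered points $t_1,\dots,t_6$ with $k(t_j)=1+(-1)^j\varepsilon$. Let $\varphi_0$ be a smooth orientation-preserving diffeomorphism which maps most of each interval $(x_{j-1},x_j)$ close to $t_j$, so that
\[
\|k\circ\varphi_0-1-\varepsilon\sigma_{\tau^0}\|_1\le\varepsilon^2 .
\]
Then $\kappa_\tau=k\circ\varphi_0\circ\theta_\tau$ satisfies $\|\kappa_\tau-1-\varepsilon\sigma_\tau\|_1\le2\varepsilon^2$. By \eqref{mono},
\[
\varepsilon^{-1}\log M(\kappa_\tau)=\Lambda(\tau)+O(\varepsilon)
\]
uniformly on the ball. The left-hand side is continuous in $\tau$, so for small $\varepsilon$ it has a zero. For this $\tau$ the curve $\gamma$ is closed and of class $C^3$, with $\det(\gamma',\gamma'')=1$ and affine curvature $\kappa_\tau$. It is $C^2$-close to $\gamma_0$, and hence simple.
\end{proof}

The next lemma is a version of Tabachnikov's converse of the Sturm--Hurwitz theorem \cite{Tab}, for cubic differentials in place of functions.

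\begin{lemma}\label{lem:balance}
Let $B=\beta\,dx^3$ be smooth, and let $\beta$ change sign at least six times. Then $\varphi^*B\in\mathcal B$ for some smooth orientation-preserving diffeomorphism $\varphi$ of $S^1$.
\end{lemma}

\begin{proof}
After a first diffeomorphism we may assume that $(-1)^j\beta(x_j)>0$. Let $\chi\ge0$ be smooth, supported in $(-1,1)$, with $\int\chi^3=1$. Let $\nu=(\nu_1,\dots,\nu_5)$ range over a small closed ball around $(1,\dots,1)$, and put $\nu_6=1$, $b_j=(\nu_j/|\beta(x_j)|)^{1/3}$. For small $\delta>0$ define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(x)=Z^{-1}\Bigl(1+\delta^{-1}\sum_{j=1}^6b_j\,\chi\bigl((x-x_j)/\delta^2\bigr)\Bigr).
\]
Here the bumps are extended periodically, and the constant $Z=1+O(\delta)$ is chosen such that $\varphi(2\pi)=2\pi$.

As $\delta\to0$, the map $\varphi$ tends uniformly to the identity. In $\delta\varphi'^3$ the cube of the $j$-th bump has integral $b_j^3+O(\delta)$, and the remaining terms have $L^1$ norm $O(\delta)$. Therefore
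\[
\delta\int_0^{2\pi}\beta(\varphi)\,\varphi'^3\,m\,dx\longrightarrow\sum_{j=1}^6(-1)^j\nu_j\,m(x_j)
\]
uniformly in $\nu$. The limit has a non-degenerate zero at $(1,\dots,1)$. So for small $\delta$ the integral vanishes for some $\nu$.
\end{proof}

We now have all the ingredients of the final statements.

\section{Results}\label{sec:results}

The first two theorems answer the questions of the introduction.

\begin{theorem}\label{thm:affine}
Let $k:S^1\to\mathbb R$ be continuous. The following are equivalent.
\begin{itemize}
\item[(i)] There are a convex curve $\gamma:\mathbb R/L\mathbb Z\to\mathbb R^2$ and a diffeomorphism $\varphi:\mathbb R/L\mathbb Z\to S^1$ such that $\gamma$ has affine curvature $k\circ\varphi$.
\item[(ii)] Either $k$ is a positive constant, or $k-c$ changes sign at least six times for some constant $c>0$.
\end{itemize}
If $k$ is smooth and satisfies (ii), then $\gamma$ can be chosen to be an oval.
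\end{theorem}

\begin{proof}
Ellipses have constant affine curvature, and every positive constant occurs. For all other convex curves, (ii) follows from Proposition \ref{prop:level}. Conversely, a dilation by a factor $r$ multiplies the affine curvature by $r^{-4/3}$. So we may assume $c=1$ and apply Lemma \ref{lem:affine}. If $k$ is smooth, then so is the solution of $\gamma'''=-(k\circ\varphi)\gamma'$.
\end{proof}

For example, let $k$ be monotone between six consecutive extrema with the values $1,3,2,5,4,6$. It is positive and has three maxima and three minima, but it crosses no level more than four times. Hence it is not the affine curvature of a convex curve.

\begin{theorem}\label{thm:proj}
A smooth cubic differential $B=\beta\,dx^3$ on $S^1$ is the cubic form of a parametrized oval if and only if $\beta\equiv0$ or $\beta$ changes sign at least six times.
\end{theorem}

\begin{proof}
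Ellipses have $B=0$. For any other oval, $k'$ changes sign at least six times by Proposition \ref{prop:level}, and $B=-\frac12k'\,ds^3$. Conversely, let $\varphi$ be given by Lemma \ref{lem:balance}. By Lemma \ref{lem:fourier}, Fact \ref{fact:U} and Lemma \ref{lem:oval} there is a parametrized oval $\gamma$ with cubic form $\varphi^*B$. Then $\gamma\circ\varphi^{-1}$ has cubic form $B$.
\end{proof}

Let $\mathcal M$ be the group of conformal and anticonformal automorphisms of $\mathbb D$. It acts on $S^1$ by M\"obius transformations, and this action preserves $\mathcal B$ by Lemma \ref{lem:fourier}.

\begin{theorem}\label{thm:param}
The affine sphere construction gives a bijection between $\mathcal B/\mathcal M$ and the set of projective equivalence classes of ovals. The oval assigned to $B\in\mathcal B$ has a parametrization with cubic form $B$, and its dual is the oval assigned to $-B$.
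\end{theorem}

\begin{proof}
The map is defined by Lemmas \ref{lem:fourier} and \ref{lem:oval}, which also identify the cubic form. It is surjective by Lemma \ref{lem:converse}. The bijection of Lemma \ref{lem:fourier} is equivariant under $\mathcal M$. Hence Fact \ref{fact:U} shows that the fibres are the orbits of $\mathcal M$, and it gives the statement on duality.
\end{proof}

Arnold asked for all projective curves which are equivalent to their duals \cite[Problem 1994-17]{Arnold}. Fuchs and Tabachnikov \cite{FT} treated polygons and constructed families of such curves. For ovals, Theorem \ref{thm:param} reduces the problem to finding the symmetries which multiply $B$ by $-1$. This is the discrete counterpart of the symmetry argument in \cite{Hil}.

\begin{corollary}\label{cor:dual}
Up to projective equivalence, the self-dual ovals are exactly the ovals assigned to those $\beta\,dx^3\in\mathcal B$ for which $\beta$ is even, or $\beta(x+2^{-r}\pi)=-\beta(x)$ for some integer $r\ge0$.
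\end{corollary}

\begin{proof}
The oval assigned to $B$ is self-dual if and only if $\mu^*B=-B$ for some $\mu\in\mathcal M$. The reflection $x\mapsto-x$ has this property exactly when $\beta$ is even. So all listed ovals are self-dual.

Conversely, let $\mu^*B=-B$ and $B\ne0$. Then $\mu$ preserves the finite measure $|\beta|^{1/3}dx$, which has no atoms. Hence it fixes the conformal barycentre of this measure \cite{DE}. After conjugation in $\mathcal M$ we may assume that $\mu$ is the reflection $x\mapsto-x$ or a rotation. A rotation of infinite order would make $|\beta|$ constant, which is impossible since $\beta$ has mean zero. So the order of the rotation is finite, and it is even because $B\ne-B$. Write it as $2^{r+1}l$ with $l$ odd. Then the rotation by $2^{-r}\pi$ is an odd power of $\mu$, and it takes $B$ to $-B$.
\end{proof}

\section{Open problems}\label{sec:open}

The level $c_\Omega$ in Proposition \ref{prop:level} is defined through a Monge--Amp\`ere equation. For an ellipse of area $A$ it equals $(\pi/A)^{2/3}$.

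\medskip

\emph{Problem 1:} Let an oval which is not an ellipse enclose the area $A$. Does $k-(\pi/A)^{2/3}$ change sign at least six times?

\medskip

The diffeomorphisms in Lemmas \ref{lem:affine} and \ref{lem:balance} are far from unique.

\medskip

\emph{Problem 2:} Determine the connected components of the space of parametrized ovals with a given affine curvature, or with a given cubic form.

\medskip

A convex curve in $\mathbb{RP}^n$ carries Wilczynski differentials of degrees $3,\dots,n+1$, which generalize $B$.

\medskip

\emph{Problem 3:} For $n\ge3$, which tuples of differentials on the circle belong to closed convex curves?

\appendix

\section{A singular elliptic equation}

We prove the regularity statement used in Lemma \ref{lem:u}. The proof uses the classical device of viewing the operator as a Laplacian in higher dimension.

\begin{lemma}\label{lem:singular}
Let $R$ be smooth on $S^1\times[0,1]\times\mathbb R$, and let $\lambda$ be a bounded smooth solution of
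\[
\lambda_{xx}+\lambda_{yy}+\frac4y\lambda_y=R(x,y,\lambda)
\]
on $S^1\times(0,1)$. Then $\lambda$ extends smoothly to $S^1\times[0,1)$.
\end{lemma}

\begin{proof}
For $\xi\in\mathbb R^5$ with $0<|\xi|<1$ put $\hat\lambda(x,\xi)=\lambda(x,|\xi|)$. Then
\begin{equation}\label{lift}
\Delta\hat\lambda=R(x,|\xi|,\hat\lambda),
\end{equation}
where $\Delta$ is the Laplacian in six variables. Both $\hat\lambda$ and the right-hand side are bounded. A cut-off function at distance $\varepsilon$ from the axis $\xi=0$ has first and second derivatives of $L^1$ norm $O(\varepsilon^3)$. Hence \eqref{lift} holds across the axis in the sense of distributions.

Interior $L^p$ estimates show that $\hat\lambda$ is locally of class $C^{1,1/2}$. The right-hand side of \eqref{lift} is then locally Lipschitz, and Schauder theory gives $\hat\lambda\in C^{2,1/2}$. Suppose that $\partial_x^i\hat\lambda\in C^{2,1/2}$ for all $i<j$. Then $\partial_x^j\hat\lambda\in C^{1,1/2}$, and the $j$-th $x$-derivative of the right-hand side is locally Lipschitz. So $\partial_x^j\hat\lambda\in C^{2,1/2}$. Thus all $x$-derivatives of $\lambda$ are of class $C^2$ up to $y=0$.

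Put $S=R(x,y,\lambda)-\lambda_{xx}$. The equation reads $(y^4\lambda_y)_y=y^4S$, and integration gives
\[
\lambda_y(x,y)=y\int_0^1t^4S(x,ty)\,dt .
\]
Assume that $\partial_x^j\partial_y^i\lambda$ is continuous up to $y=0$ for all $j$ and all $i\le l$. Then the same is true of $S$, and by the last formula also of $\lambda_y$. Induction on $l$ completes the proof.
\end{proof}

\end{document}
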